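\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\vp}{\varpi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
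\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Every genus two curve over $\overline{\mathbb F}_p$, $p>2$, reaches the Arakelov bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over $\C$, Shimura curves are singled out by equality in the Arakelov inequality. We show that this equality cannot define Shimura curves in characteristic $p$. For odd $p$, every genus two curve over $\overline{\F}_p$ carries infinitely many simple abelian schemes which reach the Arakelov bound and do not lift to characteristic zero. For all $p$, every four-punctured line and every twice-punctured elliptic curve over $\overline{\F}_p$ carries infinitely many non-liftable, generically ordinary, semistable families whose Higgs field is an isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and the main result}
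A complex Shimura curve can be recognized without mentioning Hodge cycles. By Viehweg and Zuo \cite{VZ}, a family of abelian varieties for which the Arakelov inequality is an equality has a Shimura curve as its base, up to an \'etale covering. The converse also holds \cite[Theorem 0.9]{MVZ}. This condition involves only the Hodge bundle and the Higgs field, so it is an obvious candidate for an intrinsic definition of Shimura curves in characteristic $p$.

There is evidence in its favor. Xia \cite{X1} considers generically ordinary, principally polarized families with maximal Higgs field over a proper curve in odd characteristic. He proves that such a family is isogenous to the reduction of a Mumford family, provided that its isocrystal is irreducible and is a tensor product of rank two isocrystals. Over $\C$, the tensor structure is a consequence of maximality. One may therefore hope that the Higgs field alone detects Shimura curves in characteristic $p$ too.

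We show that this fails on entire moduli spaces of curves. Only finitely many complex curves of genus two carry a family reaching the Arakelov bound. Over $\overline{\F}_p$ with $p$ odd, all of them do.

Let $k=\overline{\F}_p$ and fix a prime $\ell\neq p$. Let $C$ be a smooth proper connected curve of genus $g$ over $k$, let $S\subset C$ be a finite set, and put
\[U=C\setminus S,\qquad K=k(C),\qquad \chi=2g-2+|S|.\]
A \emph{family} on $(C,S)$ is a nonzero abelian scheme $X\to U$ with semistable reduction along $S$. Write $\bar X$ and $\bar X^t$ for the semi-abelian extensions to $C$ of $X$ and its dual, and put $\omega=\Lie(\bar X)^\vee$ and $\alpha=\Lie(\bar X^t)$. The Higgs field is the Kodaira--Spencer map \cite[III.9]{FC}
\[\theta:\omega\longrightarrow\alpha\otimes\Omega^1_C(\log S).\]

\begin{defn}\label{definition}
\begin{enumerate}
\item[(a)] The Higgs field is \emph{maximal} if $\theta$ is an isomorphism.
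\item[(b)] The family \emph{reaches the Arakelov bound} if its Higgs field is maximal, or if $S=\emptyset$ and the following holds. There are horizontal subbundles $\cH'\subsetneq\omega\subsetneq\cH''$ of $H^1_{\rm dR}(X/C)$, both of degree zero, such that $\theta$ induces an isomorphism
\[\omega/\cH'\xrightarrow{\ \sim\ }(\cH''/\omega)\otimes\Omega^1_C.\]
\item[(c)] The family is \emph{liftable} if it is the special fiber of an abelian scheme over $\tilde C\setminus\tilde S$, where $(\tilde C,\tilde S)$ is a smooth proper pointed curve lifting $(C,S)$ to the ring of integers of a finite extension of $W(k)[1/p]$.
\end{enumerate}
\end{defn}

In (b), $\theta$ has constant positive rank and $2\deg\omega=\rk(\theta)\cdot\chi$. The bundles $\cH'$ and $H^1_{\rm dR}/\cH''$ play the role of the unitary part over $\C$.

\begin{thm}\label{main thm}
Let $(C,S)$ be any pointed curve over $k$ with $\chi=2$, that is, with $(g,|S|)$ equal to $(2,0)$, $(1,2)$ or $(0,4)$. If $g=2$, assume $p>2$. Then there is an infinite sequence $X_1,X_2,\dots$ of families on $(C,S)$, each simple over $K$, such that
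\begin{enumerate}
\item every $X_i$ reaches the Arakelov bound;
\item no two of them are isogenous over $\overline K$;
\item no $X_i$ is an isogeny factor of a liftable family on $(C,S)$.
\end{enumerate}
If $S\neq\emptyset$, then every $X_i$ is generically ordinary and has maximal Higgs field.
\end{thm}

Call a rank two $\Ql$-local system \emph{dense} if its geometric monodromy has Zariski dense image in $PGL_2$. Say that a family $X$ is \emph{of $GL_2$-type} if $\End(X)\otimes\Q$ contains a number field $E$ of degree $\dim X$, and one of the rank two summands of $H^1(X,\Ql)$ cut out by the embeddings $E\to\Ql$ is dense. Assertion (1) comes from the following result, which holds for all $p$.

\begin{thm}\label{extremal}
If $\chi=2$, then every family $X$ of $GL_2$-type on $(C,S)$ is isogenous to a family which reaches the Arakelov bound. For that family
\[\rk\theta=\sum_{\fp\mid p}[E_\fp:\Q_p]\,(\mu'_\fp-\mu_\fp),\]
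where $\mu_\fp\leq\mu'_\fp$ are the generic Newton slopes of the $\fp$-part of $X[p^\infty]$. If $S\neq\emptyset$, that family is generically ordinary and its Higgs field is maximal.
\end{thm}

\begin{rmk}
Reaching the bound is preserved by duals, products and pullback to finite \'etale coverings. So the families $(X_i\times X_i^t)^4$ give principally polarized examples. Also, an ordinary genus two curve has cyclic \'etale coverings of all degrees. Hence for odd $p$ and each $g\geq2$, infinitely many curves of genus $g$ over $k$ carry a family reaching the bound.
\end{rmk}

\begin{rmk}
The closest earlier work is by Lam \cite{La1}, to whom the numerical mechanism is due: when $\chi=2$, a nonzero Higgs field on a Hodge line bundle of positive degree has no zeros. He uses it to prove finiteness over $\C$, and finiteness for curves mapping to a \emph{fixed} quaternionic Shimura variety modulo an inert prime. Theorem \ref{main thm} goes in the opposite direction and lets the field $E$ vary. We cannot control how $p$ decomposes in $E$, so Theorem \ref{extremal} must allow arbitrary ramification and arbitrary slopes. Its proof extends the Frobenius untwisting of \cite[Theorem 6.1]{X2} (see also \cite{KYZ,La2}) and uses a version of the partial Hasse invariants of \cite{TX}.

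The abelian varieties come from Drinfeld's work \cite{Dr}. When $S\neq\emptyset$ this use of it is standard. For rank two local systems on a proper curve, the existence of an associated abelian scheme is a conjecture of Krishnamoorthy and P\'al \cite[Conjecture 1.2]{KP}. We obtain enough cases of it by placing supercuspidal components at Weierstrass points. For Barsotti--Tate groups in place of abelian schemes, maximal Higgs fields over a general curve go back to Mochizuki \cite{Mo}.
\end{rmk}

\begin{rmk}
Two cases are left open. We do not treat $g=2$, $p=2$. In genus two our families may also have a flat part, and we do not decide whether the tensor hypothesis of \cite{X1} can be dropped for simple families over a proper curve whose Higgs field is an isomorphism.
\end{rmk}

\subsection{Structure of the paper}
In Section \ref{lifting}, we show that only finitely many dense local systems on $U$, up to twist, occur in liftable families.

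In Section \ref{crystals}, we collect the facts we need on families of $GL_2$-type and their crystals. The main one is that a non-isoclinic Newton polygon must jump somewhere.

In Section \ref{examples}, we construct infinitely many such families by counting automorphic forms.

In Section \ref{generic}, we modify the Dieudonn\'e module at the generic point until its Higgs field has the largest possible rank.

In Sections \ref{cusps} and \ref{no cusps}, we use the jump of the Newton polygon to bound $\deg\omega$ from below. This proves Theorem \ref{extremal} for $S\neq\emptyset$ and $S=\emptyset$ respectively. Theorem \ref{main thm} is deduced at the end.

From now on $\chi=2$.

\section{Families that lift to characteristic zero}\label{lifting}

Two dense local systems on a curve over $k$ are called \emph{equivalent} if their projective monodromy representations are conjugate.

\begin{lemma}\label{normal}
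Let $\rho_1,\rho_2:\Pi\to PGL_2(\Ql)$ be homomorphisms which agree on a normal subgroup $\Pi'$ with Zariski dense image. Then $\rho_1=\rho_2$.
\end{lemma}

\begin{proof}
For $\gamma\in\Pi$, the element $\rho_1(\gamma)^{-1}\rho_2(\gamma)$ centralizes $\rho_1(\Pi')$, and $PGL_2$ has trivial center.
\end{proof}

In particular, inequivalent dense local systems remain inequivalent on every finite covering.

For $(g,|S|)=(2,0)$ and $(0,4)$, the complex part of the next proof is \cite[Theorem 1.1]{La1}.

\begin{prop}\label{finite}
Up to equivalence, only finitely many dense local systems on $U$ occur in $H^1(Y,\Ql)$ for some liftable family $Y$.
\end{prop}

\begin{proof}
Let $\Omega$ be an algebraic closure of $W(k)[1/p]$, and fix isomorphisms $\Omega\cong\C\cong\Ql$. Suppose that $\LL\subset H^1(Y,\Ql)$ is dense and that $Y$ lifts over $\tilde U=\tilde C\setminus\tilde S$. The specialization map $\pi_1(\tilde U_\Omega)\to\pi_1^{\rm tame}(U)$ is surjective and respects inertia groups \cite[XIII.2]{SGA1}. So $\LL$ defines an irreducible summand of the Betti cohomology of an abelian scheme over $\tilde U_\C$, with unipotent monodromy at the cusps.

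This summand is defined over the ring of integers of a number field, and each Galois conjugate $\LL^\iota$ underlies a polarized complex variation of Hodge structure \cite[1.13]{De}. Suppose $\LL^\iota$ is not unitary. Then its two Hodge line bundles have degrees $d>0$ and $-d$, and its Higgs field is nonzero. Hence $2d\leq\chi=2$, and equality holds. The pullback of the hyperbolic metric under the period map thus has the same area as the hyperbolic metric of $\tilde U_\C$. By the Schwarz--Pick lemma the period map is an isometry. So the projective monodromy of $\LL^\iota$ is the uniformizing representation of $\tilde U_\C$.

The monodromy is infinite and integral, so some conjugate is not unitary. We have just seen that all non-unitary conjugates have the same adjoint representation. Thus the adjoint traces of the Fuchsian group of $\tilde U_\C$ are integers of a number field, and they are bounded under every nonidentity embedding of the field they generate. By Takeuchi's criterion \cite{Ta1}, this group is arithmetic. There are finitely many conjugacy classes of arithmetic Fuchsian groups of given signature \cite[Theorem 2.1]{Ta2}.

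Therefore $(\tilde C,\tilde S)_\Omega$ belongs to a finite list. Each curve in the list has at most one smooth proper pointed model over the valuation ring of $\Omega$, and the special fiber has finitely many isomorphisms with $(C,S)$. Once these data are fixed, the projective monodromy of $\LL$ is one of the finitely many Galois conjugates of the uniformizing representation.
\end{proof}

\section{The crystals associated to a family of $GL_2$-type}\label{crystals}

\subsection{Degeneration}\label{degeneration}
Let $X$ be an abelian variety over $K$ with an action, up to isogeny, of a number field $E$ of degree $\dim X$. Then $H^1(X,\Q_\ell)$ is free of rank two over $E\otimes\Q_\ell$.

Suppose $X$ does not have potentially good reduction at a point $c$. The rational character group of the toric part of its potential semistable reduction is a nonzero $E$-vector space. So that reduction is a torus. Over a finite extension of the completion at $c$, the variety $X$ is then the rigid analytic quotient of a torus by a lattice. Both this lattice and the character group of the torus span $E$-lines.

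A family of $GL_2$-type with $S\neq\emptyset$ has at least one such point. Otherwise its dense summand would be a local system on a proper curve of genus at most one, whose fundamental group is abelian. In particular such a family is generically ordinary.

\begin{lemma}\label{criterion}
Let $K_0=\F_q(C)$ be the function field of a model of $C$, and let $B$ be an abelian variety over $K_0$. Let $\LL\subset H^1(B,\Ql)$ be a dense rank two Galois subrepresentation, unramified on $U$ and with unipotent inertia along $S$. Then $\LL$ occurs in the cohomology of a family of $GL_2$-type on $(C,S)$ which is simple over $K$.
\end{lemma}

\begin{proof}
Enlarge $q$ so that the simple factors of $B_K$ and their endomorphisms are defined over $K_0$. Choose a simple factor $X$ whose cohomology contains $\LL$. Let $Z$ be the center of the division algebra $\End(X)\otimes\Q$, and let $d^2$ be its dimension over $Z$.

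By the theorem of Zarhin and Mori \cite[XII.2]{MB}, $H^1(X,\Q_\ell)$ is a semisimple Galois module whose commutant is given by $\End(X)\otimes\Q_\ell$. So all its irreducible constituents over $\Ql$ have dimension $2\dim X/(d[Z:\Q])$. This number is $2$. Hence a maximal subfield $E$ has degree $\dim X$, and $\LL$ is one of the summands cut out by $E$.

Let $c\in C$. If $X$ has potentially good reduction at $c$, then inertia acts on $\LL$ through a finite unipotent group, hence trivially. The inertia invariants of $V_\ell X$ form the rational Tate module of the special fiber of the N\'eron model, which is free over $E\otimes\Q_\ell$. Its rank is therefore two, and $X$ has good reduction.

Otherwise inertia acts on the two $E$-lines of \ref{degeneration} by characters with values in $E^\times$. They are trivial, since inertia is unipotent on $\LL$. So $X$ is semistable at $c$. The monodromy pairing is nondegenerate, so $\LL$ is ramified at $c$ and $c\in S$.
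\end{proof}

\subsection{Dieudonn\'e modules}\label{dieudonne}
Let $\Lambda\supset W(k)$ be a Cohen ring of $K$. Choose $t\in\Lambda$ lifting a $p$-basis of $K$, and let $\sigma$ be the lifting of Frobenius with $\sigma(t)=t^p$. We also write $\sigma$ for the absolute Frobenius of $C$. A Dieudonn\'e module over $K$ is a finite free $\Lambda$-module $M$ with a topologically quasi-nilpotent connection $\nabla$ and a horizontal $\sigma$-linear map $F$, such that
\[pM\subset\Phi(M)\subset M,\]
where $\Phi(M)$ denotes the $\Lambda$-span of $F(M)$.

\begin{thm}[de Jong]\label{dJ}
\begin{enumerate}
\item Barsotti--Tate (BT) groups over $K$ are anti-equivalent to Dieudonn\'e modules over $K$. The Hodge filtration $\omega\subset M/pM$ is characterized by $\sigma^*\omega=\ker(F:\sigma^*(M/pM)\to M/pM)$ \cite[Main Theorem 1 and Proposition 2.5.2]{dJ1}.
\item A homomorphism between the generic fibers of two BT groups over a smooth curve extends uniquely to the curve \cite[Corollary 1.2]{dJ2}.
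\end{enumerate}
\end{thm}

Let $X$ be a family of $GL_2$-type. After an isogeny, the ring of integers $O_E$ acts on $X$, and $X[p^\infty]=\prod_{\fp\mid p}X[\fp^\infty]$. The factor $X[\fp^\infty]$ has height $2[E_\fp:\Q_p]$. So each of its fibers has at most two slopes.

\begin{prop}\label{jump}
If $X[\fp^\infty]$ is not isoclinic at the generic point, then its Newton polygon is not constant on the locus $U'\subset C$ of good reduction.
\end{prop}

\begin{proof}
Suppose it is constant. Descend everything to a finite field $\F_q\supset O_E/\fp$ over which $U'$ has a rational point, and denote the models by a subscript $0$. For a closed point $x\in U'_0$, let $P_x\in E[T]$ be the $E$-linear characteristic polynomial of Frobenius on $X_x$. It can be computed in $\ell$-adic or in crystalline cohomology.

We claim that there are a continuous character $u:\pi_1(C_0)\to\overline{\Q}_p^\times$ and a constant $b$ such that $u(\Fr_x)b^{\deg x}$ is a root of $P_x$ for every $x$. If $U'=C$, the $F$-isocrystal of $X[\fp^\infty]$ has a slope filtration on $C_0$ \cite[2.6]{Ka}. Its first step has rank one over $E_\fp$, and so is a constant twist of a unit root $F$-isocrystal. The latter corresponds to a character \cite[Theorem 2.1]{Cr}. If $U'\neq C$, then $X[\fp^\infty]$ is ordinary on $U'$, and we take the character given by its \'etale quotient. At a point of $C\setminus U'$, this character describes the Galois action on the lattice of \ref{degeneration}, which is unramified by semistability. This proves the claim.

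By class field theory, $u$ has finite order on the geometric fundamental group. So there are $n\geq1$ and a constant $a$ such that every $P_x$ has a root whose $n$-th power is $a^{\deg x}$. Taking $x$ rational shows that $a$ is algebraic and is a unit at all places above $\ell$.

Let $\LL$ be a dense summand of $H^1(X,\Ql)$, and extend the corresponding embedding $E\to\Ql$ to $E(a)$. The continuous class function
\[\gamma\longmapsto\det(\gamma^n-a^{\deg\gamma}\mid\LL)\]
on $\pi_1(U'_0)$ vanishes on Frobenius elements, hence everywhere by Chebotarev's theorem. Thus $\det(\gamma^n-1)$ vanishes on the Zariski closure of the geometric monodromy group. That group contains $SL_2$, a contradiction.
\end{proof}

\section{Examples}\label{examples}

In this section we prove the following.

\begin{thm}\label{existence}
Let $(C,S)$ and $p$ be as in Theorem \ref{main thm}. Then infinitely many pairwise inequivalent dense local systems occur in families of $GL_2$-type on $(C,S)$ which are simple over $K$.
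\end{thm}

We use Drinfeld's theorem in the form below. For the compatibility at all places, see also \cite[Corollaire VII.5]{Laf}.

\begin{thm}[\cite{Dr}]\label{Drinfeld}
Let $K_0$ be a global function field, and let $\pi$ be a cuspidal automorphic representation of $GL_2$ over $K_0$ whose central character has finite order. Assume that one local component of $\pi$ is special or supercuspidal. Then the irreducible rank two Galois representation $\LL_\pi$ attached to $\pi$, normalized to have weight one, occurs in $H^1$ of a smooth proper curve over $K_0$. Hence it occurs in $H^1$ of an abelian variety over $K_0$. It corresponds to $\pi$ under the local Langlands correspondence at every place.
\end{thm}

We also use the Jacquet--Langlands correspondence and multiplicity one for quaternion algebras \cite{JL}.

\subsection{The case $S\neq\emptyset$}
Choose $q$ such that $C$ and all points of $S$ are defined over $\F_q$. Since $|S|$ is even, there is a quaternion algebra $D$ over $K_0=\F_q(C)$ ramified exactly at $S$. Let $\mathbb A$ be the ring of adeles of $K_0$, and let $\cK\subset D_{\mathbb A}^\times$ be the product of the local unit groups of a maximal order.

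The group $D^\times/K_0^\times$ has Tamagawa number $2$ \cite[Chapter III]{We}. So the mass of $D^\times\backslash D_{\mathbb A}^\times/{\mathbb A}^\times\cK$ is
\[2q^{3g-3}\zeta_C(2)(q-1)^{|S|}.\]
The number of double cosets is at least the mass, and it tends to infinity with $q$.

Each automorphic representation contributes at most one dimension to the space of functions on this set. At most $2^{2g+1}$ of those which contribute are characters. The others correspond to cuspidal representations $\pi$ with trivial central character, which are unramified outside $S$ and are unramified twists of the Steinberg representation at $S$.

For such $\pi$, the local system $\LL_\pi$ is geometrically semisimple and has nontrivial unipotent monodromy along $S$. Hence it is dense. If two of them are equivalent over $k$, then by Lemma \ref{normal} they differ by a character. This character is unramified and has order at most two, so each equivalence class contains at most $2^{2g+1}$ of them. Let $q\to\infty$, and apply Theorem \ref{Drinfeld} and Lemma \ref{criterion}. This proves Theorem \ref{existence} when $S\neq\emptyset$.

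\subsection{The case $g=2$}
Here $p$ is odd. We work on the hyperelliptic quotient $C\to\PP^1$. Choose $q$ such that the branch points $w_1,\dots,w_6$ are rational over $\F_q$, and put $V=\PP^1_k\setminus\{w_1,\dots,w_6\}$.

Let $\xi$ be a character of $\F_{q^2}^\times$ of order $2(q-1)$, so that $\xi^q/\xi$ has order two. Let $\epsilon$ be the quadratic character of $\F_q^\times$. Let $I$ be the representation of $GL_2(\F_q)$ induced from the character $(\epsilon,1)$ of the Borel subgroup. It is irreducible of dimension $q+1$.

Let $D$ be the quaternion algebra over $\F_q(\PP^1)$ ramified exactly at $w_1$ and $w_2$, and define $\cK$ as before. Reduction at the six points gives a surjection
\[\cK\longrightarrow\F_{q^2}^\times\times\F_{q^2}^\times\times GL_2(\F_q)^4.\]
Let $\tau$ be the irreducible representation $\xi\boxtimes\xi^{-1}\boxtimes I^{\boxtimes4}$ of $\cK$. Fix an idele $z$ of degree one.

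\begin{lemma}\label{count}
At least $(q+1)^3$ automorphic representations of $D_{\mathbb A}^\times/z^{\Z}$ contain $\tau$.
\end{lemma}

\begin{proof}
Let $\Gamma=\cK\cap D^\times z^\Z$. Comparing degrees of reduced norms gives $\Gamma=\cK\cap D^\times$. So $\Gamma\cup\{0\}$ is a finite subring of $D$, and it is $\F_q$ or $\F_{q^2}$.

The locally constant functions on the compact set $D^\times\backslash D^\times_{\mathbb A}/z^\Z$ include those on the orbit $\Gamma\backslash\cK$. So $\tau$ occurs in them with multiplicity at least $\dim\tau^\Gamma$. The group $\F_q^\times$ acts trivially on $\tau$. An element of $\Gamma\setminus\F_q$ has no eigenline in $\F_q^2$, so its trace on $I$ is zero. Therefore
\[\dim\tau^\Gamma=(q+1)^4/[\Gamma:\F_q^\times]\geq(q+1)^3.\]

An irreducible representation contains $\tau$ at most once. Indeed, at $w_1$ its restriction to the units is $\xi\oplus\xi^q$, and similarly at $w_2$. At $w_3,\dots,w_6$ it is an irreducible tame principal series, whose invariants under the first congruence subgroup form $I$. Elsewhere it is unramified. The lemma now follows from multiplicity one.
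\end{proof}

These representations are infinite dimensional. They correspond to cuspidal representations $\pi$ of $GL_2$ which are supercuspidal at $w_1$, so Theorem \ref{Drinfeld} applies to them. Each $\LL_\pi$ is lisse on $V$ and tame. At each $w_i$, inertia acts through two characters which are independent of $\pi$ and whose ratio has order two.

Moreover $\LL_\pi$ is geometrically irreducible. Otherwise it would be geometrically a sum of two characters, necessarily on the two eigenlines of inertia at $w_3$. The decomposition group at $w_3$ preserves these lines and surjects onto the Galois group of $\F_q$. So $\LL_\pi$ would be reducible.

Choose inertia generators $\gamma_1,\dots,\gamma_6$ which generate $\pi_1^{\rm tame}(V)$ and have product $1$. The eigenvalues of $\gamma_i$ on $\LL_\pi$ are $\pm c_i$, where $c_i$ is a root of unity of order prime to $p$. Taking determinants gives $\prod c_i^2=1$. After changing the sign of $c_1$ if necessary, we have $\prod c_i=1$. So there is a character $\kappa$ of finite order with $\kappa(\gamma_i)=c_i$. Put
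\[\MM_\pi=\LL_\pi|_V\otimes\kappa^{-1}.\]
Each $\gamma_i$ acts on $\MM_\pi$ as a reflection. \emph{Hence the pullback of $\MM_\pi$ to $C$ is unramified everywhere.}

\begin{lemma}\label{dense}
The $\MM_\pi$ include at least $q^3/64-O(q^2)$ pairwise inequivalent dense local systems.
\end{lemma}

\begin{proof}
Two representations $\pi$ with the same $\MM_\pi$ differ by a character $b^{\deg}$. We have $b^2=1$, because both central characters are trivial on $z$. Two systems $\MM_\pi$ with the same projective monodromy differ by one of the $32$ characters of $\pi_1^{\rm tame}(V)$ of order at most two. So we obtain at least $q^3/64$ conjugacy classes of irreducible representations $\pi_1^{\rm tame}(V)\to PGL_2(\Ql)$. Each class is fixed by the $q$-Frobenius $\Fr$.

We show that $O(q^2)$ of them fail to be Zariski dense. Those whose image has order at most $60$ are bounded in number independently of $q$. Each of the others has image in the normalizer of a unique maximal torus. It is then determined by a double covering $C'\to\PP^1$ \'etale over $V$, together with a character $\psi$ of the fundamental group of the preimage of $V$.

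There are $31$ choices for $C'$, all defined over $\F_q$ and of genus at most two. The local monodromies of $\psi$ have order at most two, so $\psi^2$ is a character of $\pi_1(C')$. Also $\Fr(\psi)=\psi^{\pm1}$. The abelianization of $\pi_1(C')$ is the full \'etale Tate module of the Jacobian of $C'$. So the number of possibilities for $\psi^2$ is at most
\[\deg(\Fr-1)+\deg(\Fr+1)\leq2(1+\sqrt q)^4.\]
Finally, $\psi^2$ determines $\psi$ up to a bounded number of choices.
\end{proof}

After enlarging the constant field, $\kappa$ extends to a Galois character of finite order. If $\LL_\pi\subset H^1(B,\Ql)$, then $\MM_\pi$ occurs in the cohomology of the Weil restriction of $B$ from the extension cut out by $\kappa$. So Lemma \ref{criterion} applies to the pullback to $C$ of each dense $\MM_\pi$. By Lemma \ref{normal}, inequivalent systems have inequivalent pullbacks. Letting $q\to\infty$ completes the proof of Theorem \ref{existence}.

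\section{The structure of the crystal at the generic point}\label{generic}

Let $X$ be a family of $GL_2$-type with an action of $O_E$. Fix $\fp\mid p$. Let $O$ be the completion of $O_E$ at $\fp$, with uniformizer $\vp$, ramification index $e$ and residue degree $f$. Let $N$ be the Dieudonn\'e module of $X[\fp^\infty]_K$ with $p$ inverted.

Call a lattice $M\subset N$ \emph{admissible} if it is $O$-stable and horizontal, and $pM\subset\Phi(M)\subset M$. By Theorem \ref{dJ}(1), a choice of an admissible lattice for each $\fp$ defines an abelian variety isogenous to $X_K$, with an action of $O_E$. Good and semistable reduction are isogeny invariants, so it extends to a family on $(C,S)$. In this section we choose these lattices.

\begin{lemma}\label{isoclinic}
If $N$ is isoclinic, there is an admissible lattice whose BT group $G$ satisfies $G\cong G^{(p^a)}$ for some $a\geq1$.
\end{lemma}

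\begin{proof}
Let $b/a$ be the slope, and let $M$ be any admissible lattice. The sum $M'=\sum_{j\geq0}p^{-jb}\Phi^{ja}(M)$ is bounded, as one sees over $W(\overline K)$. It is admissible, because each term is. The linearization $\sigma^{a*}M'\to M'$ of $p^{-b}F^a$ has unit determinant. So it is an isomorphism of Dieudonn\'e modules.
\end{proof}

\subsection{Ordinary lattices}\label{ordinary}
For the rest of this section, assume that $N$ has two slopes $\mu<\mu'$. Write
\[O\otimes_{\Z_p}\Lambda=\prod_{i\in\Z/f}R_i,\qquad N=\bigoplus_{i\in\Z/f}N_i,\]
with the indices chosen so that $F(N_i)\subset N_{i+1}$. Each $R_i$ is a complete discrete valuation ring with uniformizer $\vp$ and residue field $K$, and $N_i$ has dimension two over $R_i[1/p]$.

The slope filtration of a BT group over a field \cite{Zi} gives horizontal lines $L_i\subset N_i$ with $F(L_i)\subset L_{i+1}$. On $L_i$ and $N_i/L_i$, the map $F^f$ has $\vp$-adic valuations
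\[s=ef\mu,\qquad s'=ef\mu'\]
respectively. These are integers with $0\leq s<s'\leq ef$.

For an $O$-stable lattice $M=\bigoplus M_i$, let $\vp^{a_i}$ and $\vp^{b_i}$, with $a_i\leq b_i$, be the elementary divisors of $\Phi(M_i)$ relative to $M_{i+1}$. Put $n_i=b_i-a_i$. Then $\sum(a_i+b_i)=s+s'$. A horizontal $M$ is admissible exactly when $0\leq a_i\leq b_i\leq e$ for all $i$.

Call an admissible lattice \emph{ordinary} if $\sum a_i=s$. In that case
\begin{equation}\label{sum}
\sum_i n_i=s'-s.
\end{equation}

Ordinary lattices exist. Choose integers $0\leq a_i\leq b_i\leq e$ with $\sum a_i=s$ and $\sum b_i=s'$. Choose bases $x_i,y_i$ of $N_i$ with $x_i\in L_i$, scaled so that the diagonal entries of $F:N_i\to N_{i+1}$ have valuations $a_i,b_i$. The diagonal entries of $\nabla$ are integral, since $N$ has a horizontal lattice. Now multiply all the $x_i$ by $\vp^{-m}$. For large $m$, the off-diagonal entries of $F$ and $\nabla$ become divisible by $p$, and the new bases span an ordinary lattice.

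\begin{lemma}\label{basis}
Let $M$ be ordinary, and let $x_i$ generate $L_i\cap M_i$. Then $x_i$ extends to a basis $x_i,y_i$ of $M_i$ such that
\begin{enumerate}
\item the Hodge filtration $\omega_i\subset M_i/pM_i$ is generated by $\vp^{e-a_i}x_i$ and $\vp^{e-b_i}y_i$;
\item the vectors $u_{i+1}=\vp^{-a_i}F(x_i)$ and $v_{i+1}=\vp^{-b_i}F(y_i)$ form a basis of $M_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F(x_i)$ as a unit times $\vp^{m_i}x_{i+1}$. We have $m_i\geq a_i$ and $\sum m_i=s=\sum a_i$. So $m_i=a_i$, and $u_{i+1}$ generates $L_{i+1}\cap M_{i+1}$.

For any complement $y$ to $x_i$, we can write $F(y)=\vp^{a_i}cu_{i+1}+\vp^{b_i}v$ with $c\in R_{i+1}$ and $u_{i+1},v$ a basis of $M_{i+1}$. By Theorem \ref{dJ}(1), $\sigma^*\omega_i$ is generated by
\[\vp^{e-a_i}\sigma^*x_i\quad\text{and}\quad\vp^{e-b_i}(\sigma^*y-c\,\sigma^*x_i).\]
By faithful flatness, $\omega_i$ lies between the images of $\vp^{e-a_i}M_i$ and $\vp^{e-b_i}M_i$, and it defines a complement to $x_i$ in
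\[\vp^{e-b_i}M_i/\vp^{e-a_i}M_i\cong M_i/\vp^{n_i}M_i.\]
Choose $y_i$ to lift a generator of this complement; if $n_i=0$, take $y_i=y$. Then (1) holds. For this choice $c$ is divisible by $\vp^{n_i}$, which gives (2).
\end{proof}

\subsection{The Higgs field at the generic point}
With these bases, write
\[\nabla y_i\equiv h_i\,x_i\,dt\pmod{R_i\,y_i\,dt},\qquad h_i\in R_i.\]
Call the index $i$ \emph{degenerate} if $n_i>0$ and $\vp$ divides $h_i$.

\begin{lemma}\label{propagate}
If $i$ is degenerate and $n_{i-1}=e$, then $i-1$ is degenerate.
\end{lemma}

\begin{proof}
Here $a_{i-1}=0$ and $b_{i-1}=e$. Since $F$ is horizontal and $\sigma^*dt=pt^{p-1}dt$, in $M_i/\vp M_i$ we have
\[\nabla u_i=0,\qquad\nabla v_i=\delta\,h_{i-1}^p\,t^{p-1}\,u_i\,dt,\]
where $\delta\in k^\times$ is the class of $p/\vp^e$. As $i$ is degenerate, the line spanned by $y_i$ in $M_i/\vp M_i$ is horizontal. It is spanned by $v_i+cu_i$ for some $c\in K$. Therefore
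\[\delta\,h_{i-1}^p\,t^{p-1}dt+dc=0\quad\text{in }\Omega^1_K.\]
Applying the Cartier operator gives $h_{i-1}=0$ in $K$.
\end{proof}

\begin{prop}\label{untwist}
There is an ordinary lattice with no degenerate index.
\end{prop}

\begin{proof}
Let $M$ be an ordinary lattice with a degenerate index. If $j$ is degenerate, the lattice
\[M_j^-=R_j\,\vp x_j+R_j\,y_j\]
is horizontal. It also has a basis $\vp u_j,\ v_j+c_ju_j$ with $c_j\in R_j$. We construct a new ordinary lattice as follows.

\emph{Case 1: every index is degenerate.} Replace every $M_j$ by $M_j^-$. The lattice $\Phi(M_j^-)$ is spanned by
\[\vp^{a_j}(\vp u_{j+1})\quad\text{and}\quad\vp^{b_j}(v_{j+1}+c_{j+1}u_{j+1})-c_{j+1}\vp^{b_j-1}(\vp u_{j+1}).\]
Since $b_j-1\geq a_j$, the pairs $(a_j,b_j)$ do not change. So the new lattice is ordinary.

\emph{Case 2: some $i$ is degenerate and $i-1$ is not.} Then $f\geq2$, and $n_{i-1}<e$ by Lemma \ref{propagate}. Replace only $M_i$ by $M_i^-$. Using the same bases, we see that exactly two pairs change:
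\[(a_i,b_i)\longmapsto(a_i+1,b_i),\qquad(a_{i-1},b_{i-1})\longmapsto(a_{i-1}-1,b_{i-1}).\]
So for the new lattice we still have $\sum a_j=s$ and $0\leq n_j\leq e$. Multiplying the $M_j$ by suitable powers of $\vp$ keeps the $n_j$ and replaces the $a_j$ by any prescribed integers with sum $s$. Since
\[0\leq s\leq ef-(s'-s)=\sum_j(e-n_j),\]
we can arrange that $0\leq a_j\leq e-n_j$ for all $j$. The resulting lattice is ordinary.

Repeat this construction as long as there is a degenerate index. Suppose it never stops. Then some index $j$ is modified infinitely often. After rescaling, the successive $j$-th components form a decreasing sequence $M^{(0)}\supset M^{(1)}\supset\cdots$ of horizontal, $F^f$-stable lattices in $N_j$. They all have the same image in $N_j/L_j$, and
\[M^{(m)}\cap L_j=\vp^m(M^{(0)}\cap L_j).\]
As $R_j$ is complete, $\bigcap_mM^{(m)}$ spans a line complementary to $L_j$. This line is horizontal and $F^f$-stable. Its images under the powers of $F$ span a horizontal, $F$-stable complement to $\bigoplus L_i$ in $N$.

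By Theorem \ref{dJ}, a multiple of the corresponding projector extends to an $O$-linear endomorphism of $X[\fp^\infty]$ over the locus of good reduction. On that locus the $F$-isocrystal of $X[\fp^\infty]$ is then a sum of two objects of rank one over $E_\fp$. So its Newton polygon is constant, contradicting Proposition \ref{jump}.
\end{proof}

\emph{In the next two sections, we replace $X$ by the isogenous family defined by the lattices of Lemma \ref{isoclinic} and Proposition \ref{untwist}.}

\section{Curves with cusps}\label{cusps}

In this section we prove Theorem \ref{extremal} for $S\neq\emptyset$. The following lemma will be used in both cases.

\begin{lemma}\label{degrees}
\begin{enumerate}
\item Let $\cA$ be a vector bundle on $C$ with an endomorphism $\vp$. If its generic fiber is isomorphic to $K[\vp]/\vp^n$ with $n\geq1$, then $\deg\cA\leq n\deg(\ker\vp)$.
\item Let $\cB_i$, $i\in\Z/r$, be line bundles on $C$ with nonzero maps $\sigma^{m_i*}\cB_i\to\cB_{i+1}$, where $m_i\geq1$. Then either all $\cB_i$ have negative degree, or all the maps are isomorphisms.
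\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $0\leq j<n$, the map $\vp^j$ embeds the line bundle $\ker\vp^{j+1}/\ker\vp^j$ in $\ker\vp$.

(2) We have $p^{m_i}\deg\cB_i\leq\deg\cB_{i+1}$. If one degree is nonnegative, then all are. Going once around the cycle then shows that all are zero.
\end{proof}

\begin{prop}\label{Lie}
Let $Y$ be a family of $GL_2$-type with an action of $O_E$. If $S\neq\emptyset$, then $\deg\Lie(\bar Y)\leq-\dim Y$.
\end{prop}

\begin{proof}
Fix $\fp$. By \ref{degeneration}, $Y[\fp^\infty]$ is generically ordinary, and the cocharacter module of its multiplicative part is free of rank one over $O$. Decompose the $\fp$-part of $\Lie(\bar Y)$ as $\bigoplus_{i\in\Z/f}\cA_i$, according to the embeddings $O/\vp\to k$. The generic fiber of $\cA_i$ is isomorphic to $K[\vp]/\vp^e$.

The $p$-th power operation gives $O$-linear maps $\sigma^*\cA_i\to\cA_{i+1}$, which are generically bijective. They restrict to nonzero maps $\sigma^*\cB_i\to\cB_{i+1}$, where $\cB_i$ is the kernel of $\vp$ on $\cA_i$.

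Suppose these restrictions are all isomorphisms. Then at every point $c$ of good reduction, $Y_c[\fp^\infty]$ has a nonzero multiplicative part. This part is $O$-stable, so its dimension is at least $ef$, which is the dimension of $Y_c[\fp^\infty]$. Hence $Y_c[\fp^\infty]$ is ordinary for all such $c$, contradicting Proposition \ref{jump}.

By Lemma \ref{degrees}, we get $\deg\cB_i\leq-1$ and $\deg\cA_i\leq-e$. Now sum over $i$ and $\fp$.
\end{proof}

For every $\fp$ we have $s=0$ and $s'=ef$, so $(a_i,b_i)=(0,e)$ for all $i$. At the generic point, the $i$-th components of $\omega$ and $\alpha$ are free over $K[\vp]/\vp^e$ on $y_i$ and $x_i$ respectively, and $\theta(y_i)=h_ix_i\,dt$. No index is degenerate, so $\theta$ is generically bijective.

Thus $\det\theta$ is a nonzero section of a line bundle of degree
\[\deg\alpha-\deg\omega+2\dim X.\]
By Proposition \ref{Lie} applied to $X$ and $X^t$, this degree is at most zero. So $\det\theta$ has no zeros, and the Higgs field is maximal. Its rank is $\dim X=\sum_\fp[E_\fp:\Q_p]$, as claimed.

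\section{Curves without cusps}\label{no cusps}

Now let $S=\emptyset$ and $g=2$. The bundle $\cH=H^1_{\rm dR}(X/C)$, its connection and its Hodge filtration decompose according to the primes $\fp\mid p$. We construct $\cH'$ and $\cH''$ one prime at a time.

\subsection{Isoclinic primes}
Let $G=X[\fp^\infty]$ be generically isoclinic. By Lemma \ref{isoclinic} and Theorem \ref{dJ}(2), $G\cong G^{(p^a)}$ over $C$. The Hodge filtration of a Frobenius pullback is horizontal. Moreover $\omega_G\cong\sigma^{a*}\omega_G$, so $\deg\omega_G=0$. We take $\cH'_\fp=\cH''_\fp=\omega_G$.

\subsection{The flat part at the other primes}
Let $\fp$ be a prime with two generic slopes, and keep the notation of \ref{ordinary}. Let $\cE=\bigoplus\cE_i$ be the Dieudonn\'e crystal of $X[\fp^\infty]$ on $C$, and let $\cH_i$ be the value of $\cE_i$ on $C$.

Evaluate $\cE_i$ on a smooth formal lifting $\operatorname{Spf}A$ of an affine open subset of $C$. The result is a module over a factor of the regular two-dimensional ring $O\otimes_{\Z_p}A$. It is flat over $A$, hence maximal Cohen--Macaulay, hence locally free of rank two. So $\cH_i$ is locally free of rank two over $\cO_C[\vp]/\vp^e$. Put $\cV_i=\cH_i/\vp\cH_i$.

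The map $F:\sigma^*\cE_i\to\cE_{i+1}$ is divisible by $\vp^{a_i}$, because this holds at the generic point of $C$. Put $\phi_i=\vp^{-a_i}F$, and let
\[\bar\phi_i:\sigma^*\cV_i\longrightarrow\cV_{i+1}\]
be its reduction. The map $\vp^{-n_i}\det\phi_i$ is invertible after inverting $p$, and also at the generic point of $C$. So it is an isomorphism. This has two consequences. First, $\bar\phi_i$ is an isomorphism when $n_i=0$. Second, $\deg\cV_{i+1}=p\deg\cV_i$ for all $i$, and so $\deg\cV_i=0$.

Define
\[\cH'_i=\vp^{e-a_i}\cH_i,\qquad\cH''_i=\vp^{e-b_i}\cH_i.\]
These are horizontal subbundles. They are successive extensions of $\cV_i$, so they have degree zero. By Lemma \ref{basis}, the inclusions $\cH'_i\subset\omega_i\subset\cH''_i$ hold generically, and hence everywhere. Put $\bar\omega_i=\omega_i/\cH'_i$ and $\bar\alpha_i=\cH''_i/\omega_i$. Dividing by $\vp^{e-b_i}$ gives an exact sequence of vector bundles
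\[0\longrightarrow\bar\omega_i\longrightarrow\cH_i/\vp^{n_i}\cH_i\longrightarrow\bar\alpha_i\longrightarrow0.\]
In particular $\deg\bar\omega_i=-\deg\bar\alpha_i$. The generic fibers of $\bar\omega_i$ and $\bar\alpha_i$ are free over $K[\vp]/\vp^{n_i}$ on $y_i$ and $x_i$ respectively.

\begin{prop}\label{negative}
We have $\deg\bar\alpha_i\leq-n_i$ for every $i$.
\end{prop}

\begin{proof}
Let $J$ be the set of indices $i$ with $n_i>0$. It is nonempty by (\ref{sum}). For $i\in J$, let $\cB_i$ be the kernel of $\vp$ on $\bar\alpha_i$, a line bundle. By Lemma \ref{degrees}(1), it is enough to show that $\deg\cB_i<0$.

Multiplication by $\vp^{n_i-1}$, followed by the projection to $\bar\alpha_i$, defines a map $\rho_i:\cV_i\to\cB_i$. By Lemma \ref{basis}(2), the reduction of $\phi_i$ modulo $\vp^{n_i}$ kills $\sigma^*\bar\omega_i$. So it induces a map $\sigma^*\bar\alpha_i\to\cH_{i+1}/\vp^{n_i}\cH_{i+1}$. Restricting to the kernels of $\vp$ gives
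\[\iota_i:\sigma^*\cB_i\longrightarrow\vp^{n_i-1}\cH_{i+1}/\vp^{n_i}\cH_{i+1}\cong\cV_{i+1}.\]
We regard $\iota_i$ and $\bar\phi_i$ as semilinear maps. By construction, $\iota_i\rho_i=\bar\phi_i$.

Let $j=i+m$, with $1\leq m\leq f$, be the element of $J$ following $i$. Define
\[H_i=\rho_j\,\bar\phi_{j-1}\cdots\bar\phi_{i+1}\,\iota_i:\ \sigma^{m*}\cB_i\longrightarrow\cB_j.\]
At the generic point, $H_i$ sends the generator $\rho_i(x_i)$ to a nonzero multiple of the generator $\rho_j(x_j)$. So $H_i\neq0$.

Suppose that all the $H_i$ are isomorphisms. Fix $i\in J$ and put $\beta=\bar\phi_{i+f-1}\cdots\bar\phi_{i+1}\iota_i$. The composite of the $H_j$ around the cycle is $\rho_i\beta$, which is therefore bijective on the fiber of $\cB_i$ at every closed point $c$. Hence $\beta\rho_i$ is not nilpotent on the fiber of $\cV_i$ at $c$. But $\beta\rho_i$ is the reduction of the integral operator $\vp^{-s}F^f$. So this operator has a slope zero at $c$, and $\mu$ is the smallest slope of $X_c[\fp^\infty]$. The other slope is then $\mu'$. As $c$ was arbitrary, this contradicts Proposition \ref{jump}.

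Lemma \ref{degrees}(2) now gives $\deg\cB_i<0$ for all $i\in J$.
\end{proof}

\subsection{Proof of Theorem \ref{extremal}}
It remains to treat $S=\emptyset$. For $n_i>0$, the Higgs field induces a map
\[\bar\theta_i:\bar\omega_i\longrightarrow\bar\alpha_i\otimes\Omega^1_C\]
between bundles of rank $n_i$. At the generic point it sends $y_i$ to $h_ix_i\,dt$. Since $i$ is not degenerate, $\det\bar\theta_i\neq0$. This determinant is a section of a line bundle of degree $2\deg\bar\alpha_i+2n_i$, which is at most zero by Proposition \ref{negative}. So $\bar\theta_i$ is an isomorphism.

Let $\cH'$ and $\cH''$ be the direct sums of the bundles constructed above, over all $\fp$ and $i$. They are horizontal of degree zero, and $\theta$ induces an isomorphism $\omega/\cH'\cong(\cH''/\omega)\otimes\Omega^1_C$. By (\ref{sum}), the rank of $\theta$ is
\[\sum_\fp(s'-s)=\sum_\fp[E_\fp:\Q_p]\,(\mu'_\fp-\mu_\fp).\]
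If this rank were zero, then $\deg\omega=\deg\cH'=0$. Since the Hodge line bundle is ample on moduli spaces of polarized abelian varieties \cite[XI]{MB}, the family $X$ would be isotrivial. It would then have no dense summand. So the rank is positive, and $X$ reaches the Arakelov bound. \qed

\subsection{Proof of Theorem \ref{main thm}}
Suppose $X_1,\dots,X_{i-1}$ have been chosen. By Theorem \ref{existence}, there is a family of $GL_2$-type, simple over $K$, with a dense summand $\LL$ that is inequivalent both to the dense summands of $X_1,\dots,X_{i-1}$ and to the finitely many systems of Proposition \ref{finite}. Let $X_i$ be the isogenous family given by Theorem \ref{extremal}.

Then $X_i$ satisfies (1) and the last assertion of the theorem. It satisfies (3) by the choice of $\LL$. An isogeny between $X_i$ and an earlier $X_j$ over $\overline K$ would identify $\LL$ with a rank two summand of $H^1(X_j,\Ql)$ on a finite covering. Lemma \ref{normal} excludes this, which proves (2). \qed

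\begin{thebibliography}{SGA1}

\bibitem[Cr]{Cr} R. Crew, \emph{$F$-isocrystals and $p$-adic representations}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 2, 1987.

\bibitem[De]{De} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Discrete groups in geometry and analysis, Progr. Math. 67, 1987.

\bibitem[dJ1]{dJ1} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995).

\bibitem[dJ2]{dJ2} A. J. de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998).

\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{Elliptic modules. II}, Math. USSR-Sb. 31 (1977), 159--170.

\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[JL]{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $GL(2)$}, Lecture Notes in Math. 114, 1970.

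\bibitem[Ka]{Ka} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979).

\bibitem[KP]{KP} R. Krishnamoorthy and A. P\'al, \emph{Rank 2 local systems and abelian varieties}, arXiv:1809.02106.

\bibitem[KYZ]{KYZ} R. Krishnamoorthy, J. Yang and K. Zuo, \emph{Constructing abelian varieties from rank 2 Galois representations}, arXiv:2208.01999.

\bibitem[Laf]{Laf} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).

\bibitem[La1]{La1} Y. H. J. Lam, \emph{Motivic local systems on curves and Maeda's conjecture}, arXiv:2211.06120.

\bibitem[La2]{La2} Y. H. J. Lam, \emph{Boundedness of trace fields of rank two local systems}, arXiv:2210.13563.

\bibitem[Mo]{Mo} S. Mochizuki, \emph{A theory of ordinary $p$-adic curves}, Publ. RIMS 32 (1996).

\bibitem[MVZ]{MVZ} M. M\"oller, E. Viehweg and K. Zuo, \emph{Special families of curves, of Abelian varieties, and of certain minimal manifolds over curves}, arXiv:math/0512154.

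\bibitem[MB]{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, 1971.

\bibitem[Ta1]{Ta1} K. Takeuchi, \emph{A characterization of arithmetic Fuchsian groups}, J. Math. Soc. Japan 27 (1975).

\bibitem[Ta2]{Ta2} K. Takeuchi, \emph{Arithmetic Fuchsian groups with signature $(1;e)$}, J. Math. Soc. Japan 35 (1983).

\bibitem[TX]{TX} Y. Tian and L. Xiao, \emph{On Goren--Oort stratification for quaternionic Shimura varieties}, Compos. Math. 152 (2016).

\bibitem[VZ]{VZ} E. Viehweg and K. Zuo, \emph{A characterization of certain Shimura curves in the moduli stack of abelian varieties}, J. Differential Geom. 66 (2004).

\bibitem[We]{We} A. Weil, \emph{Adeles and algebraic groups}, Progr. Math. 23, 1982.

\bibitem[X1]{X1} J. Xia, \emph{Tensor decomposition of isocrystals characterizes Mumford curves}, arXiv preprint, 2013.

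\bibitem[X2]{X2} J. Xia, \emph{On the deformation of a Barsotti--Tate group: the case of a curve}, arXiv preprint, 2013.

\bibitem[Zi]{Zi} T. Zink, \emph{On the slope filtration}, Duke Math. J. 109 (2001).

\end{thebibliography}

\end{document}
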